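\documentclass[11pt]{amsproc}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}

\newcommand{\defeq}{\coloneqq}
\newcommand{\U}{\mathcal U}
\newcommand{\Nrk}{N^{\rm rk}}
\newcommand{\Npr}{N^{\rm pr}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GI}{GI}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Normal subgroups of ultraproducts]{An elementary approach to the normal subgroup lattice of ultraproducts of finite quasisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schneider and Thom determined the normal subgroups of an ultraproduct of finite quasisimple groups of Lie type of increasing rank, using covering estimates of Liebeck and Shalev. We give a short proof which needs only Witt's theorem and the textbook theory of the classical groups. It handles all types and characteristics together, by means of involutions that exchange two hyperbolic subspaces.
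\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note gives a simpler proof of the main theorem of Schneider and Thom \cite{ST}. That theorem corrects the assertion in \cite{StT} that the normal subgroups of an ultraproduct of finite simple groups form a chain. The proof in \cite{ST}, which is the only earlier one we know, starts from the covering estimates of Liebeck and Shalev \cite{LS}, adapted to quasisimple groups. It derives a relative version by a case analysis, and then sorts the elements of the ultraproduct by their convergence type. We prove a relative estimate from scratch and read off the theorem from it. No result of \cite{LS,ST,StT} is used.

By a \emph{classical quasisimple group} we mean a quasisimple group among $\SL_n(q)$ ($n\geq2$), $\Sp_n(q)$ ($n\geq4$), $\SU_n(q)$ ($n\geq3$) and $\Omega^\epsilon_n(q)$ ($n\geq7$, with $n$ even if $q$ is even). By a \emph{spin group} we mean the spin double cover of one of the last groups for odd $q$. Such a group acts on its natural module $V$, of dimension $n$ over a field $K$. For an element $h$ put
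\[
r(h)\defeq\rk(h-1),\qquad p(h)\defeq\min_{\lambda\in K^\ast}\rk(h-\lambda).
\]
The length functions of \cite{ST} are $\ell^{\rm rk}=r/n$ and $\ell^{\rm pr}=p/n$. Both $r$ and $p$ are subadditive and invariant under conjugation and inversion. Eigenspaces for distinct eigenvalues meet trivially, so
\begin{equation}\label{eq:rp}
p(h)=r(h)\quad\text{whenever } r(h)\leq n/2 .
\end{equation}

Let $(H_i)_{i\in I}$ be a family of classical quasisimple groups or spin groups, of dimensions $n_i$, and let $\U$ be an ultrafilter on $I$ with $\lim_\U n_i=\infty$. This covers the sequences of universal quasisimple groups of Lie type of increasing rank. Indeed, all but finitely many terms of such a sequence are on our list \cite{W}. The other terms form a perfect direct factor of the group $N_0$ below and can be discarded.

In $G\defeq\prod_{i\in I}H_i$ consider the following normal subgroups, where each condition is to hold along $\U$:
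\begin{align*}
N_0&\defeq\{g\mid g_i=1\}, & M_0&\defeq\{g\mid r(g_i)=0\},\\
N_1&\defeq\{g\mid r(g_i)\text{ is bounded}\}, & A_1&\defeq\{g\mid p(g_i)\text{ is bounded}\},\\
\Nrk&\defeq\{g\mid r(g_i)/n_i\to0\}, & \Npr&\defeq\{g\mid p(g_i)/n_i\to0\}.
\end{align*}
By \eqref{eq:rp}, $N_1$ and $A_1$ are the groups which \cite{ST} defines through convergence types. We have $M_0=N_0$, unless the $H_i$ are spin groups along $\U$, in which case $M_0/N_0$ has order two.

\begin{theorem}[Schneider--Thom]\label{thm:main}
With this notation the following hold.
\begin{enumerate}[(i)]
\item Every proper normal subgroup of $G$ above $N_0$ lies in $\Npr$. The group $G/\Npr$ is non-abelian simple, and $\Npr/N_0$ is characteristic in $G/N_0$.
\item The normal subgroups of $G$ between $N_0$ and $\Nrk$ form a chain. All of them are perfect, except for $M_0$ when $M_0\neq N_0$.
\item The maps $\Phi\colon N\mapsto(N\cap\Nrk,N\cap A_1)$ and $\Psi\colon(M,A)\mapsto MA$ are mutually inverse isomorphisms between the posets
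$\{N\trianglelefteq G\mid N_1\leq N\leq\Npr\}$ and
\[
\{M\trianglelefteq G\mid N_1\leq M\leq\Nrk\}\times\{A\trianglelefteq G\mid N_1\leq A\leq A_1\}.
\]
\end{enumerate}
\end{theorem}

The exception in (ii) cannot be avoided, since $M_0$ then has a quotient of order two. It is missing from the statement in the arXiv version of \cite{ST}, where perfectness is proved for the groups acting faithfully on $V$ and spin groups are left to a closing remark.

Theorem~\ref{thm:main} will follow quickly from the next estimate.

\begin{theorem}\label{thm:rel}
There is an absolute constant $C$ with the following property. If $H$ is a classical quasisimple group or a spin group, and $g,h\in H$ with $p(g)>0$, then $h$ is a product of at most $C\bigl(1+r(h)/p(g)\bigr)$ conjugates of $g^{\pm1}$.
\end{theorem}

In bounded dimension this is a formal consequence of the classical simplicity theorems, so the issue is independence of $n$. We obtain it from \emph{swaps}, which are involutions exchanging two orthogonal hyperbolic subspaces. A greedy construction produces a swap of size proportional to $p(g)$ from boundedly many conjugates of $g^{\pm1}$. An induction on the dimension shows that every element is a product of boundedly many swaps.

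Several ingredients come from earlier work. The induction distributes a product over commuting copies of a subgroup. This is the displacement trick of Burago, Ivanov and Polterovich \cite[Section~2]{BIP}, used earlier for commutators of matrices by Dennis and Vaserstein \cite{DV}. Bernard and F.~M.~Schneider \cite{BS} bound the involution width of unit groups of continuous rings, a related problem. The compactness argument in bounded dimension is well known, cf.~\cite{P}. Involutions exchanging two subspaces already occur in \cite{ST}, and our treatment of the spin kernel and of part~(iii) follows the ideas of that paper.

Throughout, $[a,b]\defeq aba^{-1}b^{-1}$. We make no attempt to optimize constants.

\section{Geometric preliminaries}\label{sec:geo}

Let $V$ be an $n$-dimensional space over a finite field $K$. It carries no form (the linear case), a non-degenerate alternating or Hermitian form $f$, or a quadratic form $Q$ with non-degenerate polar form $f$. Let $\GI(V)$ be its isometry group, which is $\GL(V)$ in the linear case. Let $H=H(V)$ be the subgroup $\SL(V)$, $\Sp(V)$, $\SU(V)$ or $\Omega(V)$ cut out by the determinant and, in the orthogonal case, the spinor norm or the Dickson invariant.

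If there is a form, a \emph{block} is a non-degenerate subspace $X$, so that $V=X\oplus X^\perp$. In the linear case, a block is a subspace $X$ together with a chosen complement, which we also call $X^\perp$. In that case $gX$ is given the complement $g(X^\perp)$, and $X^\perp$ the complement $X$.

Blocks $X,Y$ are \emph{orthogonal} if $X\leq Y^\perp$ and $Y\leq X^\perp$. Then $X\oplus Y$ is a block with complement $X^\perp\cap Y^\perp$. A block of a block is a block of $V$ in the evident way. We embed $\GI(X)$ in $\GI(V)$ by letting it act trivially on $X^\perp$. Then $H(X)=H\cap\GI(X)$, and the groups of orthogonal blocks commute.

Write $P_k$ for the hyperbolic space of dimension $4k$ of the type under consideration ($K^{4k}$ in the linear case). We use the following textbook facts; see \cite{D}, \cite[Chapters~4, 7, 8, 10, 11]{T} and \cite[Chapter~2]{KL}.

\begin{enumerate}[(F1)]
\item (Witt) Every isometry between subspaces of $V$ extends to an element of $\GI(V)$. If $n\geq4k+2$, then $V$ has a block isometric to $P_k$.
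\item The group $\GI(V)/H$ is abelian, and $\GI(V)=H\cdot\GI(X)$ for every block $X\cong P_1$.
\item If $n\geq7$, then $H$ is quasisimple. Every classical quasisimple group is absolutely irreducible on $V$, so its central elements are scalars.
\item Over an infinite field, $\SL_n$ ($n\geq2$) is quasisimple, and so are $\Sp_n$, $\SU_n$ ($n\geq3$) and $\Omega_n$ ($n\geq7$) for forms of positive Witt index. In the last case, over finite and infinite fields alike, every isometry is a product of at most $n+2$ reflections. A product of reflections in $v_1,\dots,v_l$ lies in $\Omega_n$ if and only if $l$ is even and $Q(v_1)\cdots Q(v_l)$ is a square.
\end{enumerate}

\begin{lemma}\label{lem:supp}
Let $n\geq4d+2$.
\begin{enumerate}[(a)]
\item Elements $h_j\in H$ with $\sum_jr(h_j)\leq d$ lie in a common subgroup $H(X)$ with $X\cong P_d$.
\item For blocks $Y_1,Y_2$ with $\dim Y_1+\dim Y_2\leq d$, some block of dimension $n-4d$ is orthogonal to both.
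\end{enumerate}
\end{lemma}

\begin{proof}
In (a) put $S=\sum_j(h_j-1)V$ and $T=\bigcap_j\ker(h_j-1)$. In (b) put $S=Y_1+Y_2$ and $T=Y_1^\perp\cap Y_2^\perp$. In both cases $\dim S\leq d$ and $\dim V/T\leq d$, and it suffices to find a block $X\cong P_d$ with $S\leq X$ and $X^\perp\leq T$.

In the linear case, choose $X$ of dimension $4d$ containing $S$ and a complement of $T$. Then $X$ has a complement inside $T$.

Otherwise let $R=S+T^\perp$, so $\dim R\leq2d$. Choose a sesquilinear form $b$ on $R$ such that $f(u,v)=b(u,v)\pm\overline{b(v,u)}$, and $Q(v)=b(v,v)$ in the orthogonal case. The graph of $b$ is an isometric copy of $R$ in the hyperbolic space $R\oplus R^\ast$. So $R$ embeds in $P_d$, and by (F1) it lies in a block $X\cong P_d$.
\end{proof}

Let $X,Y\cong P_k$ be orthogonal blocks and $\theta\colon X\to Y$ an isometry. The map $s$ which equals $\theta$ on $X$, $\theta^{-1}$ on $Y$ and the identity on $(X\oplus Y)^\perp$ is called a \emph{swap of size $k$}. It satisfies $s^2=1$ and $r(s)=4k$. The identity is the swap of size $0$.

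A \emph{swap in a block} $W$ is a swap of the space $W$, extended by the identity. The product of swaps in two orthogonal blocks is a swap, and the sizes add. Conversely, a swap of size $k+k'$ is a product of swaps of sizes $k$ and $k'$.

\begin{lemma}\label{lem:swap}
Swaps lie in $H$. If $n\geq8k+6$, all swaps of size $k$ are conjugate in $H$.
\end{lemma}

\begin{proof}
Split $X$ into two isometric hyperbolic halves. This writes $s$ as a product of two involutions which are conjugate in $\GI(V)$, so $s\in H$ by (F2). Swaps of equal size are conjugate in $\GI(V)$ by (F1). If $n\geq8k+6$, then $(X\oplus Y)^\perp$ has a block $Z\cong P_1$. As $\GI(Z)$ centralizes $s$, the conjugating element can be taken in $H$ by (F2).
\end{proof}

\section{Relative bounded generation in classical quasisimple groups}

We keep the notation of Section~\ref{sec:geo} and begin with the case of bounded dimension.

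\begin{lemma}\label{lem:bdd}
For every $m$ there is an integer $c(m)$ such that, if $H$ is classical quasisimple with $n\leq m$ and $g\in H$ is not scalar, then every element of $H$ is a product of at most $c(m)$ conjugates of $g^{\pm1}$.
\end{lemma}

\begin{proof}
Otherwise there are such groups $H(V_j)$, all of one type and dimension, with non-scalar elements $g_j$ and elements $h_j$ that need more than $j$ conjugates of $g_j^{\pm1}$. The sizes of the fields tend to infinity. A non-principal ultraproduct $\widehat V$ of the $V_j$ is a space of the same type and dimension over an infinite field, and its form, if any, is isotropic. The ultraproduct of the groups is $H(\widehat V)$, since membership is a first-order condition; in the orthogonal case use the description in (F4). By (F4), the non-scalar element $(g_j)$ normally generates $H(\widehat V)$. So $(h_j)$ is a finite product of conjugates of $(g_j)^{\pm1}$, contrary to {\L}o\'s's theorem.
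\end{proof}

We apply this lemma in many small blocks simultaneously to obtain large swaps.

\begin{lemma}\label{lem:make}
Let $n\geq400$ and $g\in H$ with $p(g)>0$. Every swap of size $m$ is a product of at most $2c(32)\bigl(1+300m/p(g)\bigr)$ conjugates of $g^{\pm1}$.
\end{lemma}

\begin{proof}
Put $k=\lceil p(g)/300\rceil$. We construct pairwise orthogonal blocks $B_1,\dots,B_k\cong P_8$ and involutions $x_1,\dots,x_k$ such that $x_j$ and $gx_jg^{-1}$ are distinct elements of $H(B_j)$ with $r(x_j)=4$.

Suppose that $B=B_1\oplus\dots\oplus B_j$ has been found, where $0\leq j<k$. Then $300j<p(g)\leq n$, and hence $n-256j\geq58$. Lemma~\ref{lem:supp}(b) with $d=64j$ gives a block $Y$ of dimension $n-256j$ orthogonal to $B$ and $g^{-1}B$. If $g$ centralized $H(Y)$, it would preserve $Y=\sum_{y\in H(Y)}(y-1)V$ and act on it as a scalar by (F3). This would give $p(g)\leq256j$, which is false. The quasisimple group $H(Y)$ is generated by the swaps of size one in $Y$, so one of these, say $x_{j+1}$, does not commute with $g$. As $Y$ and $gY$ are orthogonal to $B$, both $x_{j+1}$ and $gx_{j+1}g^{-1}$ lie in $H(B^\perp)$. Lemma~\ref{lem:supp}(a), applied in $B^\perp$ with $d=8$, provides $B_{j+1}$.

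The element $\tau_j=[g,x_j]\in H(B_j)$ is not scalar on $B_j$, because $0<r(\tau_j)\leq8<\dim B_j$. It is conjugate to its inverse by $x_j$. Choose a swap $\sigma_j$ of size one in $B_j$ and put $c=c(32)$. By Lemma~\ref{lem:bdd},
\[
\sigma_j=\prod_{t=1}^cu_{jt}\,\tau_j^{\varepsilon_{jt}}\,u_{jt}^{-1}
\qquad\text{with } u_{jt}\in H(B_j),\ \varepsilon_{jt}\in\{0,1\}.
\]
Fix $l\leq k$, and put $u_t=\prod_{j\leq l}u_{jt}$ and $y_t=\prod_{j\leq l}x_j^{\varepsilon_{jt}}$. The groups $H(B_j)$ commute with each other, so $[g,y_t]=\prod_{j\leq l}\tau_j^{\varepsilon_{jt}}$ and
\[
\sigma_1\cdots\sigma_l=\prod_{t=1}^cu_t\,[g,y_t]\,u_t^{-1}.
\]
Thus one swap of size $l$ is a product of $2c$ conjugates of $g^{\pm1}$. By Lemma~\ref{lem:swap} the same holds for all of them, as $8k+6\leq n$. Finally, a swap of size $m$ is a product of $\lceil m/k\rceil\leq1+300m/p(g)$ swaps of size at most $k$.
\end{proof}

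Next we pass from swaps to arbitrary elements. Two swaps suffice to remove a fixed proportion of the space.

\begin{lemma}\label{lem:shrink}
If $n\geq40$ and $h\in H$, there are swaps $s,s'$ and a block $W$ with $\dim W\leq\frac{19}{20}n$ such that $ss'h\in H(W)$.
\end{lemma}

\begin{proof}
Let $k=\lfloor n/40\rfloor\geq n/80$ and choose a block $X\cong P_k$. By Lemma~\ref{lem:supp}(b), some block of dimension $n-32k\geq4k+2$ is orthogonal to $X$ and $hX$. It contains a block $Z\cong P_k$. Let $s$ be the swap given by an isometry $\theta\colon X\to Z$, and $s'$ the swap given by $\theta h^{-1}\colon hX\to Z$. Then $ss'h$ fixes $X$ pointwise and preserves $W=X^\perp$.
\end{proof}

\begin{lemma}\label{lem:width}
There is an absolute constant $c$ such that, for $n\geq10$, every element of $H$ is a product of $2c$ swaps.
\end{lemma}

\begin{proof}
Take $c=\max\{102,c(400)\}$ and use induction on $n$. For $n<400$, apply Lemma~\ref{lem:bdd} to a swap of size one.

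Let $n\geq400$, $h\in H$ and $d=\lfloor n/10\rfloor\geq40$. Apply Lemma~\ref{lem:shrink} repeatedly, each time inside the block just obtained, until the dimension of that block is at most $d$. This takes at most $50$ steps, since $(19/20)^{50}n<n/11\leq d$. So $h$ is a product of $100$ swaps and an element $h'$ with $r(h')\leq d$. By Lemma~\ref{lem:supp}(a), $h'\in H(X)$ for a block $X\cong P_d$.

Since $10\leq4d<n$, induction gives $h'=ab$, where $a=a_1\cdots a_c$ and $b=b_1\cdots b_c$ are products of swaps in $X$. As $\dim X^\perp\geq4d+2$, there is a swap $s$ exchanging $X$ with an orthogonal block $X'$. Now
\[
h'=(a\cdot sbs)\cdot s\cdot(b^{-1}sb)
=\Bigl(\prod_{t=1}^ca_t\cdot sb_ts\Bigr)\cdot s\cdot(b^{-1}sb).
\]
Each $a_t\cdot sb_ts$ is a single swap, being the product of a swap in $X$ and a swap in $X'$. Hence $h$ is a product of $100+c+2\leq2c$ swaps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rel}]
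First let $H=H(V)$. By Lemma~\ref{lem:bdd} we may assume $n\geq400$, and also $h\neq1$. Put $d=3r(h)$. If $n\geq4d+2$, choose a block $W\cong P_d$ with $h\in H(W)$ by Lemma~\ref{lem:supp}(a). Otherwise let $W=V$. In both cases $10\leq\dim W\leq12r(h)+1$. By Lemma~\ref{lem:width}, $h$ is a product of $2c$ swaps in $W$, each of size at most $\frac18\dim W\leq2r(h)$. Lemma~\ref{lem:make} now gives the claim, with a constant $C_0$.

Let $H$ be a spin group, realized in the Clifford algebra of $V$. By the first case, the claim holds with constant $C_0$ for one of $\pm h$. Choose orthogonal vectors $e_1,e_2$ with $Q(e_1)=Q(e_2)=1$. Then $u=e_1e_2\in H$ satisfies $r(u)=2$ and $(\pm u)^2=-1$. One of $\pm u$ is a product of at most $3C_0$ conjugates of $g^{\pm1}$, so $-1$ is a product of at most $6C_0$. Thus $C=7C_0$ works.
\end{proof}

For perfectness we need commutators whose entries have controlled rank.

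\begin{lemma}\label{lem:comm}
Let $H$ be a classical quasisimple group or a spin group.
\begin{enumerate}[(a)]
\item For $1\leq d\leq n$ there are $a,b\in H$ with $r(a),r(b)\leq13d$ and $p([a,b])\geq d/13$.
\item Every $h\in H$ is a product of at most $14C$ commutators $[u,v]$ with $r(u),r(v)\leq13\max\{1,r(h)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By lifting, we may assume $H=H(V)$. If $n\leq13$, any non-scalar commutator will do. Otherwise $k=\lceil d/26\rceil$ satisfies $12k+2\leq n$, so there are pairwise orthogonal blocks $X_1,X_2,X_3\cong P_k$. Let $a$ and $b$ be swaps exchanging $X_1,X_2$ and $X_2,X_3$, respectively. Then $[a,b]$ permutes the three blocks cyclically. So $[a,b]-\lambda$ is injective on $X_1$ for every $\lambda$, and $p([a,b])\geq4k$.

(b) Apply Theorem~\ref{thm:rel} to $g=[a,b]$, taken from (a) with $d=\max\{1,r(h)\}$. Conjugates of $g^{\pm1}$ are commutators of the required kind.
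\end{proof}

\section{The normal subgroup lattice of the algebraic ultraproduct}

We return to $G=\prod_iH_i$. All normal subgroups in this section are assumed to contain $N_0$.

\begin{lemma}\label{lem:key}
Let $g\in N\trianglelefteq G$ with $p(g_i)>0$ along $\U$. If $h\in G$ satisfies $r(h_i)\leq Dp(g_i)$ along $\U$ for some constant $D$, then $h\in N$. In particular, $N_1\leq N$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:rel}, along $\U$ the element $h_i$ is a product of at most $C(1+D)$ conjugates of $g_i^{\pm1}$. Only finitely many sequences of signs can occur, so one of them occurs along $\U$. Hence, modulo $N_0$, the element $h$ is a product of conjugates of $g^{\pm1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) If $g\in N\setminus\Npr$, then $n_i\leq Dp(g_i)$ along $\U$ for some $D$, and Lemma~\ref{lem:key} gives $N=G$. Lemma~\ref{lem:comm}(a) with $d=n_i$ yields a commutator outside $\Npr$. So $G/\Npr$ is non-abelian, and $\Npr/N_0$ is the largest proper normal subgroup of $G/N_0$. All assertions of (i) follow.

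\smallskip
(ii) Let $N\leq\Nrk$ be normal in $G$. By \eqref{eq:rp} and Lemma~\ref{lem:key},
\begin{equation}\label{eq:down}
g\in N\setminus M_0\ \text{ and }\ r(h_i)\leq Dr(g_i)\text{ along }\U
\quad\Longrightarrow\quad h\in N.
\end{equation}
In particular, either $N\in\{N_0,M_0\}$ or $N\geq N_1\geq M_0$. Suppose that two such subgroups $M,N$ are incomparable. Then both contain $M_0$, so any $g\in M\setminus N$ and $h\in N\setminus M$ lie outside $M_0$. One of $r(g_i)\leq r(h_i)$ and $r(h_i)\leq r(g_i)$ holds along $\U$, and either one contradicts \eqref{eq:down}.

It remains to show that $N$ is perfect if $N=N_0$ or $N\geq N_1$. Let $h\in N$. Apply Lemma~\ref{lem:comm}(b) in every coordinate, using trivial commutators where $h_i=1$ and as padding. This writes $h$ as a finite product of commutators $[u,v]$ in $G$ with $r(u_i),r(v_i)\leq13\max\{1,r(h_i)\}$. If $N=N_0$, then $u,v\in N_0$. If $N\geq N_1$ and $h\in M_0$, then $u,v\in N_1$. If $h\notin M_0$, then $u,v\in N$ by \eqref{eq:down}. In each case $h\in[N,N]$.

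\smallskip
(iii) Both maps are well defined and preserve inclusion. By \eqref{eq:rp} we have $\Nrk\cap A_1=N_1$. So Dedekind's law gives $MA\cap\Nrk=M$ and $MA\cap A_1=A$, that is, $\Phi\Psi$ is the identity.

To see that $\Psi\Phi$ is the identity, let $N_1\leq N\leq\Npr$ and $g\in N$. Along $\U$ there are scalars $\lambda_i$ with $\rk(g_i-\lambda_i)=p(g_i)<n_i/2$. If the natural module $V_i$ carries a form, then $f$ does not vanish identically on the $\lambda_i$-eigenspace of $g_i$, which has dimension greater than $n_i/2$. So $\lambda_i\in\GI(V_i)$ in every case. By (F2), and lifting in the spin case, there is $a\in G$ with $\rk(a_i-\lambda_i)\leq4$ along $\U$. Then $a\in A_1$, and $b=ga^{-1}$ satisfies
\[
r(b_i)=\rk(g_i-a_i)\leq p(g_i)+4\quad\text{along }\U.
\]
Hence $b\in\Nrk$. If $p(g_i)>0$ along $\U$, then $b\in N$ by Lemma~\ref{lem:key}. Otherwise $b\in N_1\leq N$. It follows that $a\in N$ too, so $g=ba\in(N\cap\Nrk)(N\cap A_1)$.
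\end{proof}

\begin{remark}
Since $r(h)\leq n$, Theorem~\ref{thm:rel} shows that $O(n/p(g))$ conjugates of $g^{\pm1}$ suffice for every element of $H$. The finite covering statements in \cite{LS,ST} use conjugates of $g$ alone. We do not reprove that refinement, which plays no role for normal subgroups.
\end{remark}

\end{document}
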